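\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\title{\textbf{A $g$-theorem for higher Cohen--Macaulay connectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\kk{{\mathbf k}}
\def\FF{{\mathbb F}}
\def\lL{{\mathcal L}}
\def\TT{{\sf T}}
\def\Tor{{\rm Tor}}
\def\rank{{\rm rank}}
\def\sm{\smallsetminus}
\newcommand{\qed}{\hspace*{\fill}$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\maketitle

\begin{abstract}
The $g$-theorem for spheres and doubly Cohen--Macaulay complexes is
extended to higher Cohen--Macaulay connectivity. If a
$(d-1)$-dimensional simplicial complex with $h$-polynomial $h(t)$ is
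$k$-Cohen--Macaulay in characteristic $p \ge k$, then the coefficients of
$(1-t)^{k-1} h(t)$ up to degree $(d+1)/p$ form an $M$-sequence. For
$k \ge 3$, every $M$-sequence of that length occurs. The same holds, in a
shorter range, for smaller primes. Consequences include a sharp lower
bound theorem for $k$-Cohen--Macaulay complexes and cases of a conjecture
of Stanley on Gorenstein* lattices.
\end{abstract}

\section{Introduction and results}
\label{sec:intro}

A simplicial complex is \emph{$k$-Cohen--Macaulay} if it stays
Cohen--Macaulay, and keeps its dimension, whenever fewer than $k$ vertices
are deleted. This analogue of $k$-connectivity of graphs is due to
Baclawski~\cite{Ba82}, who studied it for geometric lattices. Skeleta of
cell complexes were treated by Fl{\o}ystad~\cite{Fl06}. Athanasiadis and
Kallipoliti~\cite{AK15} introduced an edgewise variant for posets and
showed that it is as large as possible for Gorenstein* lattices. These
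results establish that certain objects are highly connected. The present
paper asks what high connectivity forces on face numbers.

For $k=1$ the answer is classical: the $h$-vectors of Cohen--Macaulay
complexes are the $M$-sequences \cite[Chapter~II]{StaCCA}. The case $k=2$
contains the $g$-theorem, which asserts that the coefficients of
$(1-t)h(\Delta,t)$ up to degree $d/2$ form an $M$-sequence, where $d-1$ is
the dimension of $\Delta$. It was proven for simplicial polytopes by
Stanley~\cite{Sta80}, with a converse by Billera and Lee~\cite{BL81}, and
for spheres by Adiprasito~\cite{Ad18} and by Papadakis and
Petrotou~\cite{PP20}; see also~\cite{KX23}. Its extension to doubly
Cohen--Macaulay complexes was proposed by Bj\"orner and Swartz
(see~\cite{Sw06}). This was obtained up to degree two by Nevo~\cite{Ne08}
and, in characteristic two, in all degrees by Adiprasito, Papadakis and
Petrotou~\cite{APP21}. For $k \ge 3$, lower bounds on $h$-vectors were
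studied by Swartz~\cite{Sw05}, but we are not aware of an analogue of the
$g$-theorem, even in degree two.

Our main result shows that each further unit of connectivity allows one
further factor of $1-t$. We write
\[ (1-t)^{k-1} \, h(\Delta, t) \ = \ \sum_{i \ge 0} g^{(k)}_i (\Delta) \,
   t^i. \]
Given a prime $p$ and a positive integer $k$, we set
\[ q \ = \ p^{\lceil (k-1)/(p-1) \rceil}. \]
Thus $q = p$ whenever $2 \le k \le p$.

\begin{theorem} \label{thm:main}
Let $p$ be a prime, $k \ge 2$, $d \ge 1$ and $r = \lfloor (d+1)/q \rfloor$.
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}]
If $\Delta$ has dimension $d-1$ and is $k$-Cohen--Macaulay over $\FF_p$,
then $(g^{(k)}_0(\Delta), \dots, g^{(k)}_r(\Delta))$ is an $M$-sequence.

\item[{\rm (b)}]
For $k \ge 3$, every $M$-sequence $(g_0, \dots, g_r)$ arises in this way,
from a complex which is $k$-Cohen--Macaulay over every field.
\end{itemize}
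\end{theorem}

For $k \ge 3$ this characterizes the vectors $(f_0, \dots, f_{r-1})$ of
initial face numbers of these complexes. If $\Delta$ is
$k$-Cohen--Macaulay over every field, one may choose $p$ with $k \le p <
2k$. We do not know whether the value of $r$ is optimal for $k \ge 3$; see
Question~\ref{que:range}. Part (a) is deduced from the following
statement, which provides $k-1$ successive Lefschetz elements.

\begin{theorem} \label{thm:lef}
Let $\Delta$ and $r$ be as in Theorem~\ref{thm:main} {\rm (a)}, let $\kk$
be an infinite field of characteristic $0$ or $p$, and let $\theta_1,
\dots, \theta_{d+k-1}$ be generic linear forms in the Stanley--Reisner
ring $\kk[\Delta]$. Then the multiplication map
\[ \theta_i : \ \big( \kk[\Delta]/(\theta_1, \dots, \theta_{i-1})
   \big)_{j-1} \ \longrightarrow \ \big( \kk[\Delta]/(\theta_1, \dots,
   \theta_{i-1}) \big)_j \]
is injective for all $1 \le i \le d+k-1$ and $j \le r$.
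\end{theorem}

The proof differentiates a $p$th power with respect to the coefficients of
the linear forms. This idea originates with Papadakis and
Petrotou~\cite{PP20} for $p=2$ and was used for other primes in
\cite{AHKKS25, KLS24}. Those papers work with the degree map of an
Artinian reduction. Here the derivatives are organized into a de Rham
complex, which is combined with a free resolution of the Stanley--Reisner
ring. This allows the hypothesis to enter through the last $k-1$ steps of
the resolution. No earlier Lefschetz theorem is used, so the case $k=p=2$
is a short proof of the known $g$-theorem for complexes which are doubly
Cohen--Macaulay over $\FF_2$.

A first consequence extends the lower bound theorems of
Barnette~\cite{Bar73}, Kalai~\cite{Ka87} and Nevo~\cite{Ne08}.

\begin{corollary} \label{cor:lbt}
Let $\Delta$ be as in Theorem~\ref{thm:main} {\rm (a)}, with $N$ vertices.
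Set $n = d+k-1$ and assume that $d \ge 2q-1$. Then the graph of $\Delta$
is generically $(n-1)$-rigid and
\begin{align*}
f_i(\Delta) &\ \ge \ \binom{n-1}{i} N - \binom{n}{i+1} i
  && \text{for } 1 \le i \le d-2q+2, \\
h_i(\Delta) &\ \ge \ \binom{i+k-2}{k-2} + (N-n) \binom{i+k-3}{k-2}
  && \text{for } 1 \le i \le r.
\end{align*}
All these bounds are attained by the $(d-1)$-skeleton of any stacked
$(n-1)$-polytope with $N$ vertices.
\end{corollary}

A second consequence concerns Gorenstein* lattices.
Stanley~\cite[Section~4]{Sta87} conjectured that their toric $g$-vectors
are nonnegative. Karu~\cite{Kar04} proved this for face lattices of
polytopes, using the convex realization. The next statement requires no
realization.

\begin{corollary} \label{cor:goren}
Let $\lL$ be a lattice of rank $n$ which is Gorenstein* over $\FF_p$. Let
$1 \le d < n$ and assume that $[\hat{0}, y]$ is Boolean for every $y$ of
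rank at most $d$. Define $q$ and $r$ as above, with $k = n-d+1$. Then the
entries $g_0, \dots, g_r$ of the toric $g$-vector of $\lL$ form an
$M$-sequence.
\end{corollary}

For instance, consider a regular cell decomposition of the $(m-1)$-sphere
with the intersection property, in which all cells other than the facets
are simplices. Its toric $g$-vector ends in degree $\lfloor m/2 \rfloor$.
The case $k=p=3$ shows that it is an $M$-sequence up to degree $\lfloor
m/3 \rfloor$.

Section~\ref{sec:pre} collects background. Section~\ref{sec:koszul}
establishes a vanishing statement for truncated Koszul complexes, from
which Theorem~\ref{thm:lef} is derived in Section~\ref{sec:lef}.
Theorem~\ref{thm:main} and the corollaries are proven in
Section~\ref{sec:face}, and Section~\ref{sec:rem} lists some questions.

\section{Preliminaries}
\label{sec:pre}

This section sets up notation and translates Cohen--Macaulay connectivity
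into algebra. General references are \cite{Bj95, BH98, StaCCA}.

\medskip
\noindent
\textbf{Simplicial complexes}. Let $\Delta$ be a finite simplicial complex
of dimension $d-1 \ge 0$ with vertex set $\{1, \dots, N\}$. The number of
its $i$-dimensional faces is $f_i(\Delta)$, and
\[ h(\Delta, t) \ = \ \sum_i h_i(\Delta) t^i \ = \ \sum_{G \in \Delta}
   t^{|G|} (1-t)^{d-|G|}. \]
For a set $X$ of vertices, $\Delta \sm X$ consists of the faces disjoint
from $X$. The Stanley--Reisner ring is $\kk[\Delta] = \kk[x_1, \dots,
x_N]/I$, where $I$ is generated by the squarefree monomials whose support
is not a face. The complex is Cohen--Macaulay over $\kk$ if this ring is.
It is $k$-Cohen--Macaulay over $\kk$ if $\Delta \sm X$ is Cohen--Macaulay
of dimension $d-1$ whenever $|X| < k$. Both properties pass to links.

An \emph{$M$-sequence} is an initial segment of the Hilbert function of a
standard graded algebra. Throughout the paper, $n = d+k-1$. We then have
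\begin{equation} \label{eq:g}
\sum_i g^{(k)}_i(\Delta) t^i \ = \ \sum_{G \in \Delta} t^{|G|}
(1-t)^{n-|G|} \ = \ (1-t)^n \sum_j \dim \kk[\Delta]_j \, t^j.
\end{equation}

The following criterion is essentially due to Baclawski~\cite{Ba82}. The
Tor modules are taken over the polynomial ring.

\begin{lemma} \label{lem:kCM}
The following conditions are equivalent:
\begin{itemize}
\itemsep=0pt
\item[{\rm (i)}] $\Delta$ is $k$-Cohen--Macaulay over $\kk$;
\item[{\rm (ii)}] $\widetilde{H}_{s-1}(\Delta \sm X, \kk) = 0$ whenever
$0 \le s < d$ and $|X| + s < n$;
\item[{\rm (iii)}] $\Tor_i (\kk[\Delta], \kk)_{i+s} = 0$ whenever $s < d$
and $i > N-n$.
\end{itemize}
They imply that $N \ge n$.
\end{lemma}

\noindent
\emph{Proof.} By Hochster's formula, $\Tor_i (\kk[\Delta], \kk)_{i+s}$ is
the direct sum of the spaces $\widetilde{H}^{s-1}(\Delta \sm X, \kk)$ over
all $X$ with $|X| + s = N-i$. Hence (ii) and (iii) are equivalent.
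Combined with the Auslander--Buchsbaum formula, it also shows that a
complex $\Gamma$ of dimension at most $d-1$ is Cohen--Macaulay of
dimension $d-1$ if and only if $\widetilde{H}_{s-1}(\Gamma \sm Y, \kk) =
0$ whenever $|Y| + s < d$. Applying this to all deletions of fewer than
$k$ vertices from $\Delta$ gives the equivalence of (i) and (ii). The last
assertion follows from (ii) with $s=0$.
\qed

\bigskip
\noindent
\textbf{Linear forms}. Let $R = \kk[\Delta]$. The Koszul homology of a
sequence $\theta = (\theta_1, \dots, \theta_n)$ of linear forms is denoted
$H_i(\theta; R)$. It is graded so that the $i$th term of the Koszul
complex is generated in degree $i$.

\begin{definition} \label{def:regular}
The sequence $\theta$ is called $b$-regular if, for every $i$,
multiplication by $\theta_i$ on $R/(\theta_1, \dots, \theta_{i-1})$ is
injective from degree $j-1$ to degree $j$ for all $j \le b$.
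\end{definition}

\begin{lemma} \label{lem:regular}
\begin{itemize}
\itemsep=0pt
\item[{\rm (a)}]
The sequence $\theta$ is $b$-regular if and only if $H_1(\theta; R)_j = 0$
for all $j \le b$.
\item[{\rm (b)}]
If $(\theta_1, \dots, \theta_m)$ is $b$-regular for some $m \le n$, then
$H_i(\theta; R)_{i+s} = 0$ for all $i > n-m$ and $s < b$.
\end{itemize}
\end{lemma}

\noindent
\emph{Proof.} Let $\theta' = (\theta_1, \dots, \theta_{n-1})$ and omit $R$
from the notation. There are exact sequences
\[ H_i(\theta')_{i+s-1} \stackrel{\theta_n}{\to} H_i(\theta')_{i+s} \to
   H_i(\theta)_{i+s} \to H_{i-1}(\theta')_{i-1+s}
   \stackrel{\theta_n}{\to} H_{i-1}(\theta')_{i+s}. \]
They give (b) for $m=n$ by induction on $n$, and then in general by
induction on $n-m$. This includes one direction of (a). Conversely,
suppose that $H_1(\theta)_j = 0$ for $j \le b$. Then $\theta_n$ has the
required injectivity property, and $H_1(\theta')_j = \theta_n
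H_1(\theta')_{j-1}$ for $j \le b$. Hence $H_1(\theta')_j = 0$ for $j \le
b$, and induction on $n$ applies.
\qed

\bigskip
Suppose that $n \le N$ and set $c = N-n$. We will work over the field of
rational functions $K = \FF_p (a_{iv} : 1 \le i \le n, \, 1 \le v \le c)$,
with the forms
\begin{equation} \label{eq:theta}
\theta_i \ = \ x_{c+i} + \sum_{v=1}^c a_{iv} x_v, \qquad 1 \le i \le n.
\end{equation}
A property holds for \emph{generic} linear forms if it holds on a nonempty
Zariski open set of coefficients.

\begin{lemma} \label{lem:generic}
Fix $i$ and $j$. Suppose that $H_i(\theta; \kk[\Delta])_j = 0$ for some
$n$ linear forms over some field $\kk$ of characteristic $p$. Then the
same holds for generic forms over every infinite field of characteristic
$0$ or $p$, and for the forms {\rm (\ref{eq:theta})} over $K$.
\end{lemma}

\noindent
\emph{Proof.} Exactness at a given place of the Koszul complex is
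certified by the nonvanishing of one minor of each adjacent differential.
These minors are integer polynomials in the coefficients of the forms, and
they are nonzero modulo $p$. This proves the first assertion. It also
gives the vanishing for forms whose coefficients are independent
indeterminates over $\FF_p$. Multiplying their coefficient matrix by the
inverse of its last $n \times n$ block produces forms of the shape
(\ref{eq:theta}) with algebraically independent $a_{iv}$. Neither this
operation nor a field extension changes the dimension of Koszul homology.
\qed

\section{Truncated Koszul complexes}
\label{sec:koszul}

This section proves the vanishing statement through which connectivity
enters the argument. Here and in Section~\ref{sec:lef}, $\Delta$ is
$k$-Cohen--Macaulay over $\FF_p$ and $\theta$ is given by
(\ref{eq:theta}). We set
\[ P = \FF_p[x_1, \dots, x_N], \qquad S = K[x_1, \dots, x_N], \qquad
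   A = K[x_1, \dots, x_c]. \]
Let $I \subseteq S$ be the Stanley--Reisner ideal, $R = S/I$ and $J =
(\theta_1, \dots, \theta_n) \subseteq S$. Since $S = A[\theta_1, \dots,
\theta_n]$, we may identify $A$ with $S/J$. In this way every $A$-module
is an $S$-module, and hence a $P$-module.

Let $(F, \partial)$ be the minimal graded free resolution of
$\FF_p[\Delta]$ over $P$, with $F_i$ placed in cohomological degree $-i$.
For a bounded cochain complex $M$ of graded $P$-modules we define
\[ \TT_{i,s}(M) \ = \ H^{-i} (F \otimes_P M)_{i+s}, \]
where the subscript on the right is the internal degree. We write
$M\langle u \rangle$ for the complex obtained from $M$ by raising all
cohomological degrees by $u$ and lowering all internal degrees by $u$.
Then
\begin{equation} \label{eq:shift}
\TT_{i,s}(M\langle u \rangle) \ = \ \TT_{i+u,s}(M).
\end{equation}
A short exact sequence $0 \to M' \to M \to M'' \to 0$ gives exact
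sequences
\begin{equation} \label{eq:les}
\TT_{i,s}(M') \to \TT_{i,s}(M) \to \TT_{i,s}(M'') \to \TT_{i-1,s+1}(M').
\end{equation}
We say that $M$ is \emph{built from} a family of complexes if it has a
finite filtration whose quotients are direct sums of members of the
family. If $\TT_{i,s}$ vanishes on the family, then it vanishes on $M$.

Let $C$ be the Koszul cochain complex of $x_1, \dots, x_c$ over $A$. This
is the exterior algebra over $A$ on generators $\varepsilon_1, \dots,
\varepsilon_c$ of cohomological degree $1$ and internal degree $-1$, with
differential given by left multiplication by $\sum_v x_v \varepsilon_v$.
Its term in cohomological degree $u$ is a direct sum of copies of
$A\langle u \rangle$. For $m \ge 0$, let $C^{>m}$ be the subcomplex formed
by the terms of degree larger than $m$, and set $C_m = C/C^{>m}$. In
particular, $C_0 = A$.

The complex $C$ is quasi-isomorphic to $K\langle c \rangle$, where $K$ is
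the residue field of $A$. Hence (\ref{eq:shift}) and Lemma~\ref{lem:kCM}
(iii) give
\begin{equation} \label{eq:TC}
\TT_{i,s}(C) \ = \ \Tor^S_{c+i}(R, K)_{c+i+s} \ = \ 0 \qquad
\text{for } i \ge 1, \ s < d.
\end{equation}
Since $\theta$ is a regular sequence in $S$, we also have
\begin{equation} \label{eq:TA}
\TT_{i,s}(A) \ = \ \Tor^S_i (R, S/J)_{i+s} \ = \ H_i(\theta; R)_{i+s}.
\end{equation}

\begin{proposition} \label{prop:vanish}
Let $b \le d+1$ and assume that $H_i(\theta; R)_{i+s} = 0$ for all $i \ge
p$ and $s < b$. Let $M = C_{m_1} \otimes_A \cdots \otimes_A C_{m_n}$,
where $m_1, \dots, m_n \ge 0$. Then $\TT_{i,s}(M) = 0$ whenever
\[ i \ge 1, \qquad i + m_1 + \cdots + m_n \ge p, \qquad
   s + \max\{p-i, 0\} < b. \]
\end{proposition}

\noindent
\emph{Proof.} The complex $M$ is built from the $A\langle u \rangle$ with
$u \ge 0$. For $i \ge p$, the result therefore follows from
(\ref{eq:shift}), (\ref{eq:TA}) and the hypothesis. This covers the case
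in which all of $m_1, \dots, m_n$ are zero.

We proceed by induction on the number of nonzero entries of $(m_1, \dots,
m_n)$. We may assume that $i < p$ and $m_1 \ge 1$. Write $M = C_{m_1}
\otimes_A M'$. By (\ref{eq:les}), it suffices to show that
\[ \TT_{i,s}(C \otimes_A M') = 0 \qquad \text{and} \qquad
   \TT_{i-1,s+1}(C^{>m_1} \otimes_A M') = 0. \]
The complex $C \otimes_A M'$ is built from the $C\langle u \rangle$ with
$u \ge 0$. Since $i < p$, we have $s \le b-2 < d$. The first equality thus
follows from (\ref{eq:shift}) and (\ref{eq:TC}).

The complex $C^{>m_1} \otimes_A M'$ is built from the $M'\langle u
\rangle$ with $u > m_1$. For the second equality we therefore need
$\TT_{i',s+1}(M') = 0$ for all $i' \ge i + m_1$. Such $i'$ satisfy $i' +
m_2 + \cdots + m_n \ge p$. Since $i' > i$ and $i < p$, they also satisfy
\[ s + 1 + \max\{p-i', 0\} \ \le \ s + p - i \ < \ b. \]
Hence the induction hypothesis applies to $M'$.
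\qed

\section{Lefschetz elements}
\label{sec:lef}

This section proves Theorem~\ref{thm:lef}. Recall that
\begin{equation} \label{eq:H1}
H_1(\theta; R) \ = \ \Tor_1^S (S/I, S/J) \ = \ (I \cap J)/IJ.
\end{equation}
We set $J^{[p]} = (\theta_1^p, \dots, \theta_n^p)$. The first lemma uses
the standard Frobenius splitting of Stanley--Reisner rings, which goes
back to Hochster and Roberts~\cite{HR76}.

\begin{lemma} \label{lem:split}
If $f \in S$ and $f^p \in I J^{[p]}$, then $f \in IJ$.
\end{lemma}

\noindent
\emph{Proof.} Let $K^p$ be the subfield of $p$th powers of $K$ and choose
a $K^p$-linear map $\pi: K \to K^p$ with $\pi(1) = 1$. Define an additive
map $\sigma: S \to S$ as follows. For $\lambda \in K$, set $\sigma(\lambda
x^\alpha) = \pi(\lambda)^{1/p} x^{\alpha/p}$ if $p$ divides all entries of
$\alpha$, and $\sigma(\lambda x^\alpha) = 0$ otherwise. Then $\sigma(1) =
1$ and $\sigma(u^p w) = u \sigma(w)$ for $u, w \in S$. Moreover
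$\sigma(I) \subseteq I$, because $x^\alpha$ and $x^{\alpha/p}$ have the
same support. Writing $f^p = \sum_i \theta_i^p w_i$ with $w_i \in I$, we
get $f = \sigma(f^p) = \sum_i \theta_i \sigma(w_i) \in IJ$.
\qed

\bigskip
Let $W$ be the de Rham complex of $S$ with respect to the parameters
$a_{iv}$. Thus $W$ is the exterior algebra over $S$ on generators
$\varepsilon_{iv}$, for $1 \le i \le n$ and $1 \le v \le c$, of
cohomological degree $1$ and internal degree $0$. Its differential is
given by
\[ \nabla (u \, \omega) \ = \ \sum_{i,v} \frac{\partial u}{\partial
   a_{iv}} \, \varepsilon_{iv} \wedge \omega \]
for $u \in S$ and a monomial $\omega$ in the $\varepsilon_{iv}$. The map
$\nabla$ is $P$-linear and preserves the internal degree.

The products $\theta_1^{\beta_1} \cdots \theta_n^{\beta_n} \omega$ form a
basis of $W$ over the subring $A$ of $S$. The \emph{weight} of such a
product is the vector $(m_1, \dots, m_n)$, where $m_i$ is $\beta_i$ plus
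the number of factors of $\omega$ with first index $i$. Let $W_m$ be the
$A$-span of the basis elements with $m_1 + \cdots + m_n \ge m$; this is
the Hodge filtration associated to $J$. Let $B$ be the $A$-span of the
basis elements with $m_i \ge p$ for some $i$. These are ideals of $W$, and
$W_m W_{m'} \subseteq W_{m+m'}$. The part of $B$ in cohomological degree
zero is $J^{[p]}$.

\begin{lemma} \label{lem:graded}
The ideals $B$ and $W_m$ are subcomplexes of $W$. As complexes of graded
$P$-modules,
\[ (W_m + B)/(W_{m+1} + B) \ \cong \ \bigoplus \ (C_{m_1} \otimes_A
   \cdots \otimes_A C_{m_n})(-m). \]
Here the sum is over all $(m_1, \dots, m_n) \in \{0, \dots, p-1\}^n$ with
sum $m$, and $(-m)$ raises internal degrees by $m$.
\end{lemma}

\noindent
\emph{Proof.} We have $\nabla \theta_i = \sum_v x_v \varepsilon_{iv}$. For
$u \in A$ and a basis element $\theta^\beta \omega$, this gives
\[ \nabla (u \, \theta^\beta \omega) \ = \ \theta^\beta \, \nabla u \wedge
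   \omega \ + \ u \sum_{i: \, \beta_i > 0} \beta_i \,
   \frac{\theta^\beta}{\theta_i} \, \Big( \sum_v x_v \varepsilon_{iv}
   \Big) \wedge \omega. \]
The first term is an $A$-linear combination of basis elements whose weight
exceeds that of $\theta^\beta \omega$ by a unit vector. The second term
has the same weight as $\theta^\beta \omega$. This proves the first
assertion.

The quotient in the lemma is annihilated by $J$. It is free over $A$ on
the basis elements whose weights are as in the statement. Only the second
term above survives in it, so its differential is $A$-linear and preserves
the weight. The summand of weight $(m_1, \dots, m_n)$ is a tensor product
of $n$ complexes. In cohomological degree $l \le m_i$, the $i$th factor
has a basis consisting of the elements
\[ \frac{\theta_i^{m_i - l}}{(m_i - l)!} \ \varepsilon_{iv_1} \wedge
   \cdots \wedge \varepsilon_{iv_l}, \qquad v_1 < \cdots < v_l, \]
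where the factorials are invertible because $m_i < p$. These elements have
internal degree $m_i - l$, and in this basis the differential is exterior
multiplication by $\sum_v x_v \varepsilon_{iv}$. Hence the $i$th factor is
$C_{m_i}(-m_i)$.
\qed

\bigskip
The next proposition is the main step of the proof.

\begin{proposition} \label{prop:step}
Let $b \le d+1$ and assume that $H_i(\theta; R)_{i+s} = 0$ for all $i \ge
p$ and $s < b$. Then $H_1(\theta; R)_j = 0$ whenever $pj \le b$.
\end{proposition}

\noindent
\emph{Proof.} Let $pj \le b$ and set $Q = (W_{p-1} + B)/B$. We first claim
that
\begin{equation} \label{eq:claim}
H^{-1} (F \otimes_P Q)_{pj} \ = \ 0.
\end{equation}
Since $W_m \subseteq B$ for large $m$, the complex $Q$ is built from the
complexes $M(-m)$ of Lemma~\ref{lem:graded}, where $M = C_{m_1} \otimes_A
\cdots \otimes_A C_{m_n}$ and $m = m_1 + \cdots + m_n \ge p-1$. For each
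of them,
\[ H^{-1} (F \otimes_P M(-m))_{pj} \ = \ \TT_{1,s}(M), \qquad
   s = pj - m - 1. \]
We have $1 + m \ge p$ and $s + p - 1 \le pj - 1 < b$. These spaces
therefore vanish by Proposition~\ref{prop:vanish}, and (\ref{eq:claim})
follows.

Now let $f \in I \cap J$ be homogeneous of degree $j$. By (\ref{eq:H1})
and Lemma~\ref{lem:split}, it suffices to show that $f^p \in I J^{[p]}$.
We will construct a cycle to which (\ref{eq:claim}) applies.

Let $\mu_1, \mu_2, \dots$ be the minimal monomial generators of $I$, and
let $E$ be their Koszul complex over $P$. This is an exterior algebra on
generators $e_l$ of cohomological degree $-1$, with $\partial e_l =
\mu_l$. We may identify $E_0$ and $E_1$ with $F_0$ and $F_1$. Since $F$ is
a resolution, this identification extends to a map $E \to F$ of complexes
of graded $P$-modules.

The complex $E \otimes_P W$ is the exterior algebra over $S$ on the $e_l$
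and the $\varepsilon_{iv}$. Its differential $\delta$ is the graded
derivation which extends $\partial$ and $\nabla$. Write $f = \sum_l u_l
\mu_l$ with $u_l \in S$ homogeneous of degree $j - \deg \mu_l$, and set
$\varphi = \sum_l u_l e_l$. Then
\[ \delta \varphi \ = \ f + \psi, \qquad \text{where} \qquad
   \psi \ = \ \sum_{l,i,v} \frac{\partial u_l}{\partial a_{iv}} \,
   \varepsilon_{iv} \wedge e_l. \]
The summands of $\psi$ are central and have square zero. In characteristic
$p$, this implies that $(\delta \varphi)^p = f^p$. Consequently, the
element
\[ \xi \ = \ \varphi \, (\delta \varphi)^{p-1} \]
satisfies $\delta \xi = f^p$. It has cohomological degree $-1$ and
internal degree $pj$. Since $f \in J \subseteq W_1$ and $\psi \in E
\otimes_P W_1$, it lies in $E \otimes_P W_{p-1}$. Its component in $E_1
\otimes_P S$ is $f^{p-1} \varphi$.

We now map $\xi$ to $F \otimes_P W_{p-1}$, keeping the notation. Since
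$f^p \in J^{[p]} \subseteq B$, its image in $F \otimes_P Q$ is a cycle. By
(\ref{eq:claim}), there exists $\zeta \in F \otimes_P W$ of cohomological
degree $-2$ such that $\xi - \delta \zeta \in F \otimes_P B$. Let
$\zeta_0$ be the component of $\zeta$ in $F_2 \otimes_P S$. Comparing
components in $F_1 \otimes_P S$, we find that
\[ f^{p-1} \varphi - \partial \zeta_0 \ \in \ F_1 \otimes_P J^{[p]}. \]
Applying $\partial$ gives $f^p \in I J^{[p]}$, as required.
\qed

\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:lef}.} We allow $k = 1$ and use induction
on $e = \lceil (k-1)/(p-1) \rceil$. The claim is that $d+k-1$ generic
linear forms are $\lfloor (d+1)/p^e \rfloor$-regular. By
Lemmas~\ref{lem:regular} (a) and~\ref{lem:generic}, it suffices to find
one such sequence over some field of characteristic $p$. If $e=0$, then
$k=1$ and any linear system of parameters will do, since $\Delta$ is
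Cohen--Macaulay.

Let $e \ge 1$, and set $k' = \max\{k-p+1, 1\}$ and $b = \lfloor
(d+1)/p^{e-1} \rfloor$. The complex $\Delta$ is $k'$-Cohen--Macaulay and
$\lceil (k'-1)/(p-1) \rceil = e-1$. By induction, there is a $b$-regular
sequence of $d+k'-1$ linear forms in characteristic $p$. Extend it to a
sequence of $n$ forms by adding $k-k' \le p-1$ forms. By
Lemma~\ref{lem:regular} (b), the $i$th Koszul homology of the extended
sequence vanishes in degree $i+s$ for all $i \ge p$ and $s < b$. By
Lemma~\ref{lem:generic}, the same is true of the forms (\ref{eq:theta}).
Proposition~\ref{prop:step} and Lemma~\ref{lem:regular} (a) show that
these forms are $\lfloor b/p \rfloor$-regular. Since $\lfloor b/p \rfloor
= \lfloor (d+1)/p^e \rfloor$, the induction is complete.
\qed

\section{Face numbers}
\label{sec:face}

This section derives the enumerative statements of
Section~\ref{sec:intro} and gives examples.

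\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}.} By Theorem~\ref{thm:lef}, dividing
by each of $\theta_1, \dots, \theta_n$ in turn multiplies the Hilbert
series by $1-t$, modulo $t^{r+1}$. In view of (\ref{eq:g}),
\begin{equation} \label{eq:hilb}
\dim \big( \kk[\Delta]/(\theta_1, \dots, \theta_n) \big)_j \ = \
g^{(k)}_j(\Delta) \qquad \text{for } j \le r.
\end{equation}
This proves (a).

Let $\Gamma$ be the boundary complex of a simplicial $(n-1)$-polytope and
let $\Delta$ be its $(d-1)$-skeleton. The sphere $\Gamma$ is doubly
Cohen--Macaulay over every field. By Lemma~\ref{lem:kCM}, we have
$\widetilde{H}_{s-1}(\Gamma \sm X) = 0$ for $s < n-1$ and $|X| + s < n$.
Passing to the $(d-1)$-skeleton does not change these groups for $s < d$.
By the same lemma, $\Delta$ is $k$-Cohen--Macaulay over every field.
Moreover, (\ref{eq:g}) shows that $g^{(k)}_j(\Delta) = g^{(2)}_j(\Gamma)$
for $j \le d$.

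For $k \ge 3$ we have $r \le (d+1)/2 \le \min\{d, (n-1)/2\}$. By the
theorem of Billera and Lee~\cite{BL81}, the polytope can therefore be
chosen so that $(g^{(2)}_0(\Gamma), \dots, g^{(2)}_r(\Gamma))$ is any
given $M$-sequence. This proves (b).
\qed

\bigskip
\noindent
\emph{Proof of Corollary~\ref{cor:lbt}.} The assumption means that $r \ge
2$. By (\ref{eq:g}),
\[ g^{(k)}_1(\Delta) = N-n, \qquad
   g^{(k)}_2(\Delta) = f_1(\Delta) - (n-1)N + \binom{n}{2}. \]
Take $\kk = {\mathbb R}$ and rescale the variables so that $\theta_n = x_1
+ \cdots + x_N$. By a result of Lee~\cite{Lee96} (see
\cite[Section~2]{Ne08}), the left-hand side of (\ref{eq:hilb}) for $j=2$
is the dimension of the space of stresses of a generic embedding of the
graph in ${\mathbb R}^{n-1}$. The rigidity matrix thus has rank $(n-1)N -
\binom{n}{2}$, which is the rigidity assertion.

The bounds on $h_i(\Delta)$ follow by multiplying (\ref{eq:g}) by
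$(1-t)^{-(k-1)}$ and discarding the nonnegative contributions of
$g^{(k)}_2, \dots, g^{(k)}_i$.

The bound on $f_1(\Delta)$ is the inequality $g^{(k)}_2(\Delta) \ge 0$.
For $i \ge 2$ we use the McMullen--Perles--Walkup induction
(see~\cite{Ka87}). Each vertex link is $k$-Cohen--Macaulay of dimension
$d-2$, and $1 \le i-1 \le (d-1)-2q+2$. Summing the bound on $f_{i-1}$ over
all links gives
\begin{align*}
(i+1) f_i(\Delta) &\ \ge \ 2 \binom{n-2}{i-1} f_1(\Delta) - (i-1)
\binom{n-1}{i} N \\
&\ \ge \ (i+1) \binom{n-1}{i} N - (i+1) \, i \binom{n}{i+1},
\end{align*}
where the second step uses the bound on $f_1(\Delta)$.

Finally, the $(d-1)$-skeleton of a stacked $(n-1)$-polytope is
$k$-Cohen--Macaulay by the previous proof. It has $g^{(k)}_j = 0$ for $2
\le j \le r$, and its face numbers in the stated range are given by the
displayed formula~\cite{Bar73}.
\qed

\bigskip
A lattice $\lL$ of rank $n$ is \emph{Gorenstein*} over $\FF_p$ if the
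order complex of its proper part $\overline{\lL}$ is an $\FF_p$-homology
sphere, meaning that the link of every face has the homology of a sphere
of its own dimension. The toric $g$-polynomials $g_y(t)$ of the intervals
$[\hat{0}, y]$ are determined~\cite{Sta87} by $g_{\hat{0}} = 1$ and, for
$y \ne \hat{0}$, by the conditions $\deg g_y < \rank(y)/2$ and
\begin{equation} \label{eq:toric}
g_y(t) - t^{\rank(y)} g_y(1/t) \ = \ \sum_{z < y} t^{\rank(z)} g_z(1/t) \,
(1-t)^{\rank(y) - \rank(z)}.
\end{equation}
Boolean intervals have $g_y = 1$. The toric $g$-vector of $\lL$ is the
sequence of coefficients of $g_{\hat{1}}$.

\bigskip
\noindent
\emph{Proof of Corollary~\ref{cor:goren}.} The elements of $\lL$ of rank
at most $d$ form the face poset of a $(d-1)$-dimensional simplicial
complex $\Delta$. We claim that $\Delta$ is $k$-Cohen--Macaulay over
$\FF_p$. For cell complexes this is contained in~\cite{Fl06}. We verify
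condition (ii) of Lemma~\ref{lem:kCM} by a duality argument like that of
\cite[Section~4]{AK15}.

Let $X$ be a set of atoms, $0 \le s < d$ and $|X| + s < n$. Let $U$ be the
set of elements of $\overline{\lL}$ which are greater than or equal to
some element of $X$. Adding an element of rank $\rho > d$ to an order
ideal of $\overline{\lL}$ cones off a homology sphere of dimension $\rho -
2 \ge d-1$, so it does not affect homology in degree $s-1$. Together with
Alexander duality, this gives
\[ \widetilde{H}_{s-1}(\Delta \sm X) \ \cong \
   \widetilde{H}_{s-1}(\overline{\lL} \sm U) \ \cong \
   \widetilde{H}^{n-2-s}(U). \]
If $X$ is empty, the last group vanishes because $n-2-s \ge 0$. Otherwise,
$U$ is covered by $|X|$ principal filters. Their nonempty intersections
are cones, since $\lL$ is a lattice. By the nerve lemma~\cite{Bj95}, $U$
is homotopy equivalent to a complex with $|X|$ vertices. As $n-2-s \ge
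|X|-1$, the group vanishes again. This proves the claim.

Now take $y = \hat{1}$ in (\ref{eq:toric}). The terms with $\rank(z) > d$
involve only powers of $t$ larger than $(d+1)/2$, and so does $t^n
g_{\hat{1}}(1/t)$. Comparison with (\ref{eq:g}) shows that $g_j =
g^{(k)}_j(\Delta)$ for $j \le r$, and Theorem~\ref{thm:main} (a) applies.
\qed

\begin{example} \label{ex:classes} \rm
The following complexes are $k$-Cohen--Macaulay over every field, so our
results apply to them with $q$ equal to the least prime which is at least
$k$.

(a) The independence complex of a matroid all of whose cocircuits have at
least $k$ elements, such as the complex of forests of a $k$-edge-connected
graph. For $k=2$, Theorem~\ref{thm:main} (a) recovers the
$g$-inequalities of Hausel and Sturmfels~\cite{HS02} and
Swartz~\cite{Sw03}.

(b) The order complex of the proper part of a geometric lattice in which
every interval of rank two has at least $k$ atoms~\cite{Ba82}.
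\end{example}

\section{Remarks}
\label{sec:rem}

The exponent $k-1$ in Theorem~\ref{thm:main} cannot be increased. For the
skeleta of stacked polytopes in Corollary~\ref{cor:lbt}, the polynomial
$(1-t)^k h(\Delta, t)$ has a negative coefficient in degree one or two.

Some bound on the degree is also necessary. A $k$-regular, $k$-connected
graph on $N$ vertices has $g^{(k)}_2 = \binom{k+1}{2} - kN/2$, which is
negative for $N > k+1$. Indeed, for graphs, generic $m$-rigidity is
guaranteed only by connectivity of order $m^2$; see~\cite{Vi25}. The
divisor $q$ in our bound arises because the cycle $\xi$ must lie deep in
the Hodge filtration. We have no example showing that it must grow with
$k$.

\begin{question} \label{que:range}
Suppose that $\Delta$ is $k$-Cohen--Macaulay over every field. Does the
conclusion of Theorem~\ref{thm:main} {\rm (a)} hold with $r = \lfloor
(d+1)/2 \rfloor$?
\end{question}

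Sections~\ref{sec:koszul} and~\ref{sec:lef} use only three properties of
the ring $\FF_p[\Delta]$: it is Cohen--Macaulay, it is Frobenius split,
and it satisfies condition (iii) of Lemma~\ref{lem:kCM}. An edgewise
doubly Cohen--Macaulay poset need not be doubly Cohen--Macaulay
\cite[Section~3]{AK15}, so the last property can fail for such posets. It
would be interesting to know whether the inequalities survive.

\begin{question} \label{que:edgewise}
Does the order complex of every edgewise doubly Cohen--Macaulay poset of
rank $d-1$ satisfy $h_0 \le h_1 \le \cdots \le h_{\lfloor d/2 \rfloor}$?
\end{question}

\end{document}
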